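\documentclass[reprint,amsmath,amssymb,aps,pra,longbibliography]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{braket}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Entangling gates immune to trap frequency noise from coherently displaced motional modes of trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent motional displacement amplifies the error that trap frequency noise causes in a M\o lmer-S\o rensen (MS) gate. Tuning the phase of the displacement or shaping the pulse reduces this error, but we show that broadband noise sets a floor for all MS pulses of a given energy. We then construct a gate that does not respond to the noise at all. It exchanges phonons between two modes whose frequencies fluctuate together. One bounded pulse sequence of finite duration gives an exact, maximally entangling gate for every noise waveform and every motional state orthogonal to the two-mode vacuum. Its process infidelity is half the vacuum population, which is $e^{-|\alpha|^2}/2$ for a coherent displacement $\alpha$ of unknown size and phase. We prove that no control of these modes has a smaller worst-case infidelity, and that this optimum can generically be approached to all orders in the Lamb-Dicke parameters. We also give a faster, closed-form gate and bound the error caused by unequal frequency shifts.
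\end{abstract}

\maketitle

\section{Introduction}

Trapped-ion qubits interact through their shared motion, so entangling operations such as the M\o lmer-S\o rensen (MS) gate~\cite{sorensen} inherit the noise of the trap. Ruzic \emph{et al.}~\cite{ruzic} showed numerically that a coherent displacement $\alpha$, such as ion transport leaves behind, strongly amplifies the error due to trap frequency noise. The best phase of $\alpha$ removed 86\% of the infidelity in their low-noise example, but the remaining error still grew with both the displacement and the noise.

Much has since been achieved against slow frequency errors. Modulated pulses can cancel a static offset to any finite order~\cite{blumel}, and the gate angle can be stabilized by combining pulses or modes~\cite{jia,balanced}. Adiabatic ramps tolerate excited motion~\cite{hughes,bowers} and have exceeded 99.99\% fidelity without ground-state cooling~\cite{hughes}. Higher sidebands and numerical optimization give further protection~\cite{shapira,orozco,stefanescu}. These methods suppress the noise without removing it. In particular, fast fluctuations cause an MS-gate error that increases with the phonon number~\cite{sutherland}, and they remain a concern for large processors~\cite{grossman}.

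In this paper, we remove the dependence on noise that is common to two modes, which is the error model of references~\cite{blumel,jia,balanced}. We drive the sideband that moves a phonon from one mode to the other. If $p_0$ is the population of the two-mode vacuum, our main result for the process infidelity $\mathcal I$ is
\begin{equation}
\label{eq:main}
\min_{\text{controls}}\ \sup_{\text{noise}}\ \mathcal I=\frac{p_0}{2}.
\end{equation}
A single sequence attains this minimum for all motional states, and its error is the same for every noise waveform. Displacement empties the vacuum and therefore lowers the error exponentially. The price is a slower gate, because the exchange sideband is of second order in the Lamb-Dicke parameters.

Several ingredients are known. Spin-dependent phonon exchange has been demonstrated~\cite{gan,jeon,koh}, and Jeon \emph{et al.}~\cite{jeon} found that it stays coherent for longer than the individual modes. Controls that commute with the noise are an instance of error transparency~\cite{vy}. Proctor, Dooley, and Kendon~\cite{proctor} proposed geometric gates mediated by a large spin of known length in a known state. Fong and Lau~\cite{fong} used quantum signal processing~\cite{low} to set the phases of finitely many Fock states in a fixed time. What we add is an entangling gate that is exact on every nonvacuum state at once, together with the matching lower bound.

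\section{Gate model}

We consider two ions and two modes $a$ and $b$, with frequencies $\nu_a\ne\nu_b$ and Lamb-Dicke parameters $\eta_a$ and $\eta_b$. In the rotating frame, the noise is
\begin{equation}
H_\text{noise}(t)=\delta\nu(t)N,\qquad N=a^\dagger a+b^\dagger b,
\end{equation}
where $\delta\nu(t)$ is any integrable function. Section~\ref{sec:fast} treats unequal shifts. We define
\begin{gather}
Q_x=a^\dagger b+b^\dagger a,\qquad Q_y=-i(a^\dagger b-b^\dagger a),\nonumber\\
Q_z=a^\dagger a-b^\dagger b.
\end{gather}
These operators have integer eigenvalues, commute with $N$, and obey $[Q_x,Q_y]=2iQ_z$ and its cyclic permutations. At fixed $N$, the operators $Q_l/2$ form a spin of length $N/2$.

Two laser tones, detuned by $\pm(\nu_a-\nu_b)$ from the carrier of ion $j$, produce~\cite{jeon,koh}
\begin{equation}
\label{eq:H}
H_j(t)=\frac{\chi}{2}\left(u_{xj}\sigma_{xj}+u_{yj}\sigma_{yj}\right)Q(\psi_j),
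\end{equation}
where $Q(\psi)=Q_x\cos\psi+Q_y\sin\psi$. Here $\chi=\eta_a\eta_b\Omega$, and $\Omega$ is the peak carrier Rabi rate. The amplitude and phases of the tones set the controls $\psi_j(t)$ and $u_{xj}^2(t)+u_{yj}^2(t)\le1$. As in reference~\cite{ruzic}, we omit heating and off-resonant transitions. We keep the leading order in the Lamb-Dicke parameters except in Sec.~\ref{sec:LD}.

We also allow ideal single-qubit gates and, where stated, the spin-independent exchange $wQ(\psi)$ driven by an oscillating electrode voltage~\cite{hou}. Conjugation by these operations turns Eq.~(\ref{eq:H}) into a coupling of any spin axis to any $Q_l$.

All of these controls commute with $N$. If $U$ is the noiseless propagator for a gate of duration $\tau$, the noisy propagator is exactly
\begin{equation}
\label{eq:immune}
\exp\Big[-iN\!\int_0^\tau\!\delta\nu(t)\,\mathrm dt\Big]\,U.
\end{equation}
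The first factor disappears when we trace out the motion. The difficulty lies in making $U$ the desired gate when neither the length nor the state of the motional spin is known.

Our target is the MS gate $G=e^{i\pi Y/4}$, with $Y=\sigma_{y1}\sigma_{y2}$. We compare the spin channel with $G$ using the process infidelity $\mathcal I$ and the diamond distance $\epsilon_\diamond$. The latter is the full diamond norm of the difference, so $\epsilon_\diamond\ge2\mathcal I$.

\section{Initial motional state}

The ions start in $\rho_\text{spin}\otimes\rho_\text{motion}$, and Eq.~(\ref{eq:main}) holds for any $\rho_\text{motion}$. We write $\Pi_0=\ket{0,0}\bra{0,0}$ and $p_0=\text{Tr}(\Pi_0\rho_\text{motion})$.

For examples, we follow reference~\cite{ruzic} and give each mode $m$ a thermal occupation $\bar n_m$ and a displacement $\alpha_m$. The overlap of a thermal state with a coherent state then gives
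\begin{equation}
\label{eq:p0}
p_0=\prod_{m=a,b}\frac{1}{1+\bar n_m}\exp\left(-\frac{|\alpha_m|^2}{1+\bar n_m}\right).
\end{equation}
We abbreviate $\alpha_a=\alpha=|\alpha|e^{i\phi}$.

\section{Limits on gate error}
\label{sec:limits}

We first determine what shaping an ordinary MS pulse can achieve. Arbitrary amplitude, phase, and frequency modulation of the forces on mode $a$ gives
\begin{equation}
H_\text{MS}=\frac i2\sum_j\sigma_{yj}\left(\dot z_ja^\dagger-\dot z_j^*a\right),\qquad z_j(0)=0.
\end{equation}
We define the pulse energy $E=\frac12\sum_j\int|\dot z_j|^2\mathrm dt$, which is $\eta_a^2\Omega^2\tau$ for a square pulse. Let the noise be white, with correlation function $\gamma\,\delta(t-t')$, and let the pulse implement $G$ when $\gamma=0$. Then
\begin{equation}
\label{eq:floor}
\left.\frac{\mathrm d\mathcal I}{\mathrm d\gamma}\right|_{\gamma=0}\ge\frac{\pi^2\left(\sqrt{v_+}+\sqrt{v_-}\right)^2}{32E},
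\end{equation}
where $v_-=2\bar n_a+1$ and $v_+=v_-+4|\alpha|^2$.

To derive this, write $z_j=e^{i\phi}(x_j+iy_j)$ and $\|x\|^2=\sum_j\int x_j^2\mathrm dt$, and define other norms likewise. The noiseless propagator $U(t)$ displaces the mode by $\sum_jz_j\sigma_{yj}/2$ and applies $e^{i\Theta Y}$, with $\Theta=\frac14\text{Im}\int(z_1^*\dot z_2+z_2^*\dot z_1)\mathrm dt$. The gate requires $z_j(\tau)=0$ and $|\Theta|\ge\pi/4$. Integration by parts gives
\begin{equation}
2\Theta=\int(x_1\dot y_2+x_2\dot y_1)\,\mathrm dt=-\int(y_1\dot x_2+y_2\dot x_1)\,\mathrm dt,
\end{equation}
so $\|x\|\|\dot y\|$ and $\|y\|\|\dot x\|$ are both at least $\pi/2$.

Now expand $U^\dagger(t)NU(t)=\sum_PP\otimes M_P(t)$ in two-qubit Pauli operators. First-order perturbation theory in the dephasing master equation gives $\mathrm d\mathcal I/\mathrm d\gamma=\sum_{P\ne1}\int\braket{M_P^2}\mathrm dt$. The nonzero terms are $M_{\sigma_{yj}}=(z_ja^\dagger+z_j^*a)/2$ and $M_Y=\text{Re}(z_1^*z_2)/2$. Dropping $M_Y$ and using the Cauchy-Schwarz inequality,
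\begin{align}
2E\frac{\mathrm d\mathcal I}{\mathrm d\gamma}
&\ge\tfrac14\left(v_+\|x\|^2+v_-\|y\|^2\right)\left(\|\dot y\|^2+\|\dot x\|^2\right)\nonumber\\
&\ge\frac{\pi^2}{16}\left(\sqrt{v_+}+\sqrt{v_-}\right)^2,
\end{align}
which is Eq.~(\ref{eq:floor}).

The constant is sharp. Let $z_1=z_2$ run $K$ times around a centered ellipse with $x$-to-$y$ axis ratio $(v_-/v_+)^{1/4}$, ramping up and down during the first and last turns. The ellipse saturates each Cauchy-Schwarz step. Since $|z_j|^2=O(1/K)$, the ramps and $M_Y$ give relative corrections $O(1/K)$.

If $\phi$ is uniformly random, both $v_\pm$ are replaced by their mean. Knowing $\phi$ therefore lowers the floor by less than a factor of two. Additional displaced thermal modes cannot remove the floor: summing the norms over modes, the same argument gives Eq.~(\ref{eq:floor}) with $v_\pm=1$.

We next prove the lower bound in Eq.~(\ref{eq:main}) for a much wider class of controls. Let $H=H_1(t)+H_2(t)$, where $H_j$ acts in any way on spin $j$ and the two modes. We assume only that the evolution is unitary and that $\int_0^\tau\|H(t)e\|\,\mathrm dt<\infty$ for each spin-Fock basis vector $e$. This covers all sidebands, carrier drives, and squeezing.

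Take a constant $\delta\nu=\xi$. In the frame rotating with $\xi N$, the amplitudes of a pure state obey
\begin{equation}
i\dot c_e=\sum_{e'}e^{i\xi t(N_e-N_{e'})}H_{ee'}(t)\,c_{e'}.
\end{equation}
Because $|\dot c_e|\le\|H(t)e\|$, every sequence $\xi\to\infty$ has a subsequence along which each $c_e$ converges uniformly. In the integrated equation, the terms with $N_{e'}>n$ contribute at most $\int\|1_{N>n}H(t)e\|\,\mathrm dt$. This is independent of $\xi$ and vanishes as $n\to\infty$. The Riemann-Lebesgue lemma removes the remaining terms with $N_{e'}\ne N_e$. The limit thus solves the Schr\"odinger equation for the part of $H$ that conserves $N$. Its blocks are finite, so the solution is unique and normalized, and the convergence holds in norm.

The limiting spin channel is a mixture over the values of $N$. In the one-dimensional vacuum sector, the Hamiltonian is a sum of single-qubit terms. It generates a product of unitaries, which we write up to phases as $q_{0j}+i\sum_\mu q_{\mu j}\sigma_{\mu j}$ with real unit vectors $q_j$. The process fidelity of this product with $G$ is $(q_{01}^2q_{02}^2+q_{y1}^2q_{y2}^2)/2\le1/2$. Since the fidelity is linear in the channel,
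\begin{equation}
\label{eq:lower}
\sup_{\delta\nu}\mathcal I\ge p_0/2.
\end{equation}
With only one mode, every sector is one-dimensional, and the same argument gives $\sup\mathcal I\ge1/2$. A noise-independent gate therefore needs a second mode.

\section{Noise-immune gate}
\label{sec:gate}

Our building block is a shaped pulse on one ion. Let $Q$ be $Q_x$ or $Q_y$, and let $f$ be any odd real function on the integers. We claim that Eq.~(\ref{eq:H}) can generate
\begin{equation}
\label{eq:block}
\exp\left[i\sigma_xf(Q)\right]
\end{equation}
exactly, on the entire Fock space, in time $4\pi/\chi$.

We use Theorem~1 of Low and Chuang~\cite{low}. Let $A(\theta)$ be a real cosine polynomial and $C(\theta)$ a real sine polynomial, both of degree at most $d$, with $A(0)=1$ and $A^2+C^2\le1$. The theorem supplies efficiently computable phases $\varphi_1,\dots,\varphi_{2d}$ such that
\begin{equation}
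\label{eq:qsp}
\prod_{r=1}^{2d}e^{-i\theta\sigma_{\varphi_r}/2}=A+iB\sigma_z+iC\sigma_x+iD\sigma_y
\end{equation}
for some real $B(\theta)$ and $D(\theta)$, where $\sigma_\varphi=\sigma_x\cos\varphi+\sigma_y\sin\varphi$.

We first treat eigenvalues $|k|<M$ by a variant of the kernel interpolation in reference~\cite{fong}. Set $\theta_k=\pi k/M$. The Fej\'er kernel
\begin{equation}
F(\theta)=\frac{\sin^2M\theta}{4M^2\sin^2(\theta/2)}=\sum_{|r|<2M}\frac{2M-|r|}{4M^2}e^{ir\theta}
\end{equation}
equals one at $\theta=0$ and vanishes at the other points $\theta_k$ of the circle. Its $2M$ translates by $\theta_k$ sum to one. We choose
\begin{equation}
A+iC=F(\theta-\pi)+\sum_{|k|<M}e^{if(k)}F(\theta-\theta_k).
\end{equation}
This is a convex combination of phases, so $A^2+C^2\le1$. Since $f$ is odd, $A$ is even, $C$ is odd, and $A(0)=1$. The theorem applies with $d=2M-1$. At $\theta=\theta_k$ with $|k|<M$, unitarity forces $B=D=0$, and the product is $e^{i\sigma_xf(k)}$. Driving Eq.~(\ref{eq:H}) for a time $\pi/(\chi M)$ produces one factor of Eq.~(\ref{eq:qsp}) with $\theta=\pi Q/M$. The $4M-2$ segments therefore realize Eq.~(\ref{eq:block}) for $|k|<M$ in a time below $4\pi/\chi$.

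To remove the cutoff, pad these controls with zeros to length $4\pi/\chi$. They are bounded in $L^2$, so a subsequence converges weakly as $M\to\infty$. By convexity, the limit $u$ still obeys $u_x^2+u_y^2\le1$. For fixed $k$, the $2\times2$ propagators $V_M(t)$ are uniformly Lipschitz, and a further subsequence converges uniformly. We can thus pass to the limit in
\begin{equation}
V_M(t)=1-\frac{i\chi k}{2}\int_0^t\big(u^{(M)}_x\sigma_x+u^{(M)}_y\sigma_y\big)V_M\,\mathrm dt'.
\end{equation}
The limit is the propagator of $u$, and its final value is $e^{i\sigma_xf(k)}$. Since $u$ does not depend on $k$, the claim follows. The limiting pulse is measurable, and we have no closed form for it. The computable, piecewise-constant pulses make every identity below exact for $N<M$.

We now entangle the ions. Let $s=\sgn Q_z$, with $\sgn0=0$. A square pulse of duration $\pi/(2\chi)$ on ion 1 gives $R_\mu=e^{-i\pi\sigma_{\mu1}Q_x/4}$, which satisfies $R_\mu Q_yR_\mu^\dagger=\sigma_{\mu1}Q_z$. Placing a shaped pulse on ion 2 between two such pulses yields
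\begin{equation}
\label{eq:three}
R_\mu\,e^{i\vartheta\sigma_{y2}\sgn Q_y}R_\mu^\dagger=e^{i\vartheta\sigma_{\mu1}\sigma_{y2}s}.
\end{equation}
If mode $b$ starts in its ground state, then $s=1$ except in the vacuum. With $\mu=y$ and $\vartheta=\pi/4$, these three pulses apply $G$ for every nonvacuum Fock state of mode $a$. They take a time $5\pi/\chi$ and need no electrode drive.

When both modes are excited, we must correct the states with $s=-1$ and $s=0$. We use the electrode drive to obtain shaped pulses with $Q=Q_z$. Let $\Pi=1-s^2$ project onto the states $\ket{n,n}$, and let $T=e^{i\pi\sigma_{x1}s/4}$. Since $T\sigma_{z1}sT^\dagger=\sigma_{y1}s^2$, conjugating Eq.~(\ref{eq:three}) for $\mu=z$ by $T$ gives
\begin{equation}
G_1(\vartheta)=e^{i\vartheta Y(1-\Pi)}.
\end{equation}

The states $\ket{n,n}$ with $n\ge1$ remain. A single shaped pulse moves all of them completely out of the range of $\Pi$. Define
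\begin{gather}
c(k)=\frac12\int_0^\pi\cos(k\theta/2)\sin\theta\,\mathrm d\theta,\nonumber\\
h(k)=\sgn(k)\arccos c(k),\qquad W=e^{i\sigma_{y1}h(Q_x)}.
\end{gather}
The function $c$ is even, with $|c|\le1$ and $c(0)=1$, so $h$ is odd and $\cos h=c$. The state $\ket{n,n}$ is the zero-projection state of a spin of length $n$. Hence $\bra{n,n}e^{-i\theta Q_x/2}\ket{n,n}=P_n(\cos\theta)$, where $P_n$ is a Legendre polynomial. This is real, so the distribution of $Q_x$ is symmetric and $\sin h(Q_x)$ has zero mean. It follows that
\begin{equation}
\bra{n,n}W\ket{n,n}=\frac12\int_0^\pi P_n(\cos\theta)\sin\theta\,\mathrm d\theta=\delta_{n0}.
\end{equation}
Because $W$ conserves $N$ and fixes the vacuum, $\Pi W\Pi=\Pi_0$. The projector $\Pi'=W\Pi W^\dagger$ therefore satisfies
\begin{equation}
\Pi\Pi'=\Pi'\Pi=\Pi_0.
\end{equation}

Using $[W,Y]=0$, we form
\begin{gather}
G_2=WG_1(\pi/8)W^\dagger=e^{i\pi Y(1-\Pi')/8},\nonumber\\
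S=e^{i\pi\sigma_{y2}s/2}e^{-i\pi\sigma_{z2}s/2}=\Pi+i\sigma_{x2}(1-\Pi).
\end{gather}
The operator $S$ commutes with $\Pi'$ and obeys $SYS^\dagger=Y(2\Pi-1)$. It acts as an echo that cancels $G_2$ outside the range of $\Pi$:
\begin{equation}
G_2SG_2S^\dagger=e^{i\pi Y\Pi(1-\Pi')/4}=e^{i\pi Y(\Pi-\Pi_0)/4}.
\end{equation}
The complete gate is
\begin{equation}
\label{eq:exact}
U=G_1(\pi/4)\,G_2SG_2S^\dagger=G\otimes(1-\Pi_0)+1\otimes\Pi_0.
\end{equation}
It contains 17 shaped pulses and six square pulses, for a sideband time of $71\pi/\chi$, plus a fixed number of single-qubit and electrode pulses.

By Eqs.~(\ref{eq:immune}) and (\ref{eq:exact}), the spin channel applies $G$ with probability $1-p_0$ and the identity otherwise. The diamond distance between these two unitaries is $2\sin(\pi/4)$. For every motional state and every $\delta\nu(t)$, we conclude that
\begin{equation}
\label{eq:error}
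\mathcal I=p_0/2,\qquad\epsilon_\diamond=\sqrt2\,p_0.
\end{equation}
Together with Eq.~(\ref{eq:lower}), this proves Eq.~(\ref{eq:main}). It also shows that $\epsilon_\diamond$ is within a factor $\sqrt2$ of its optimum. The error does not accumulate while $N$ is conserved: a circuit of these gates and single-qubit gates is exact for $N\ge1$, so it has $\epsilon_\diamond\le2p_0$ at any depth.

For comparison, reference~\cite{ruzic} found $\mathcal I=0.0048$ and $\epsilon_\diamond=0.050$ for $|\alpha|^2=2$, the preferred phase, and 600~Hz of noise. Equations~(\ref{eq:p0}) and (\ref{eq:error}) give $\mathcal I=0.068$ at that displacement and fall below 0.0048 for $|\alpha|^2\ge4.7$. At $|\alpha|^2=10$, they give $\mathcal I=2.3\times10^{-5}$ and $\epsilon_\diamond=6.4\times10^{-5}$ for any phase and any amount of common noise. A small displacement should thus be increased before the gate.

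\section{Beyond the Lamb-Dicke approximation}
\label{sec:LD}

Since the gate benefits from excitation, we check that its optimal error is not an artifact of the leading-order coupling. To all orders, the resolved exchange sideband of ion $j$ replaces $Q_x$ by a real symmetric operator $\tilde Q_j$ that moves one phonon between the modes. Equation~(\ref{eq:immune}) is unchanged. Scale all Lamb-Dicke parameters by a common factor $\eta$. The matrix elements of $\tilde Q_j$ are entire in $\eta$ and equal those of $Q_x$ at $\eta=0$.

For all but countably many $\eta$, and for every $M$, a finite pulse sequence realizes Eq.~(\ref{eq:exact}) on $N\le M$. To prove this, we use the following fact~\cite{jurdjevic}. If each of a set of finite-dimensional Hamiltonians can be applied with either sign, their finite pulse sequences form the connected group of the Lie algebra that they generate. It suffices to show that this algebra contains $Y(1-\Pi_0)$, where we omit factors of $i$.

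The algebra contains every $\sigma_{\mu j}\tilde Q_j$ and, through the electrode drive, every $Q_l$. The map $X\mapsto\sum_l[Q_l,[Q_l,X]]$ has eigenvalue $4r(r+1)$ on spherical tensors of rank $r$. A polynomial in this map therefore extracts the rank-one part of $\tilde Q_j$. Since $\tilde Q_j$ is real with zero diagonal, that part is $g_j(N)Q_x$, where $g_j(N)$ is entire in $\eta$ and equals one at $\eta=0$. Commutators with the $Q_l$ then give all $\sigma_{\mu j}g_jQ_l$.

Commuting $\sigma_{\mu1}g_1Q_l$ with $\sigma_{\mu'1}g_1Q_l$ and summing over $l$ gives all $\sigma_{\mu1}\lambda$, where
\begin{equation}
\lambda(N)=g_1^2\sum_lQ_l^2=g_1(N)^2N(N+2).
\end{equation}
Commutators between the two ions give all $\sigma_{\mu1}\sigma_{y2}g_1g_2Q_l$. Commuting these with $\sigma_{\mu'1}g_1Q_l$ and summing over $l$ gives all $\sigma_{\mu1}\sigma_{y2}g_2\lambda$. Repeated commutators with $\sigma_{\mu'1}\lambda$ finally give $Yg_2\lambda^p$ for every $p\ge1$.

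At $\eta=0$, the values $g_2(N)$ and $\lambda(N)$ for $N\ge1$ are nonzero, and the $\lambda(N)$ are distinct. By analyticity, this fails for only countably many $\eta$. For all other $\eta$, some polynomial in $\lambda$ with no constant term equals $1/g_2$ at $N=1,\dots,M$, which gives $Y(1-\Pi_0)$.

The resulting gate has $\mathcal I\le p_0/2+\Pr(N>M)$ for every noise waveform. Equation~(\ref{eq:main}) thus holds to all orders, with an infimum in place of the minimum. This argument gives no bound on the gate duration.

\section{Fast gates and unequal shifts}
\label{sec:fast}

We return to Eq.~(\ref{eq:H}). The three-pulse gate is $5/\eta_b$ times longer than a single-loop MS gate at the same Rabi rate. A faster gate is available when mode $b$ is in its ground state and mode $a$ is in a coherent state of known magnitude $|\alpha|\ge1$ and any phase. It is a continuous version of the geometric loop in reference~\cite{proctor}.

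Drive both ions with the square pulse $H=\chi J_yQ(\delta t)$, where $J_y=(\sigma_{y1}+\sigma_{y2})/2$ and $\delta$ is the detuning from the exchange sideband. The propagator is
\begin{equation}
U(t)=e^{-i\delta tQ_z/2}\,e^{-it(2\chi J_yQ_x-\delta Q_z)/2}.
\end{equation}
It is the identity for $J_y=0$. For $J_y=\pm1$, the second factor completes a $2\pi$ rotation at $\tau_1=2\pi/\sqrt{\delta^2+4\chi^2}$ and equals $e^{i\pi Q_z}$. Hence
\begin{equation}
U(\tau_1)=e^{i\beta J_y^2Q_z},\qquad\beta=\pi-\delta\tau_1/2.
\end{equation}
We choose $\beta=\pi/(2|\alpha|^2)$, which requires
\begin{equation}
\chi\tau_1=\sqrt{\beta(2\pi-\beta)}\le\pi/|\alpha|.
\end{equation}
With $N$ phonons, the gate angle is $(\pi/4)N/|\alpha|^2$. Averaging over the Poisson distribution gives
\begin{equation}
\mathcal I=\left\langle\sin^2\frac{\pi(N-|\alpha|^2)}{4|\alpha|^2}\right\rangle\le\frac{\pi^2}{16|\alpha|^2}
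\end{equation}
for every $\delta\nu(t)$.

The fractional angle error $N/|\alpha|^2-1$ is the same in successive loops. The composite Ising gate of Jones~\cite{jones} reduces such an error to third order in the propagator, using single-qubit rotations and a total interaction angle of nine loops. It gives $\mathcal I=O(|\alpha|^{-6})$, since the sixth central moment of $N$ is $O(|\alpha|^6)$. A gate of $L=1$ or 9 loops has sideband time $\tau\le L\pi/(\chi|\alpha|)$.

These durations have the best possible scaling when mode $b$ starts empty and the electrode drive is off. The couplings in Eq.~(\ref{eq:H}) map any state with $b$ empty to a vector of norm at most $\chi\braket N^{1/2}$. By Duhamel's formula, the final state lies within $\chi\tau\braket N^{1/2}$ of the one produced by the single-qubit gates alone, for which $\mathcal I\ge1/2$. Since $\sqrt{\mathcal I}$ is the norm of a projection of the purified final state,
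\begin{equation}
\chi\tau\braket N^{1/2}\ge2^{-1/2}-\sqrt{\mathcal I}.
\end{equation}
The loops meet this bound up to a constant at large $|\alpha|$. So does the three-pulse gate, which must work at $N=1$.

Real modes do not shift by exactly equal amounts. For transverse modes along one axis, rf amplitude noise changes every $\nu_m^2$ equally in the pseudopotential approximation. The shifts then differ by the small fraction $\kappa=|\nu_a-\nu_b|/\nu_b$. In general, we write the noise as $\delta\nu(t)N+\zeta(t)n_b$, with $n_b=b^\dagger b$. The first term still drops out exactly.

For the loop gates, the second term adds at most
\begin{equation}
\label{eq:mismatch}
\Delta\epsilon_\diamond\le2\sqrt2\int_0^\tau|\zeta|\,\mathrm dt
\quad\text{or}\quad
\Delta\epsilon_\diamond\le6\gamma_\zeta\tau.
\end{equation}
The first bound holds for any waveform, and the second for white noise of strength $\gamma_\zeta$. Neither is perturbative, and the displacement enters only by shortening $\tau$.

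To derive them, note that each noiseless loop starts and ends with $n_b=0$. In between, $n_b$ is zero for $J_y=0$. For $J_y=\pm1$, it is binomial at fixed $N$, with transfer probability at most $4\chi^2/(\delta^2+4\chi^2)\le|\alpha|^{-2}$. Averaged over $N$, its moments are at most those of a Poisson variable of mean one. Thus $\braket{n_b^2}\le2$ and $\braket{n_b^4}\le15$ in the noiseless state $\Psi(t)$, for any spin input entangled with a reference. Duhamel's formula bounds the change of the state vector by $\int|\zeta|\,\|n_b\Psi\|\,\mathrm dt$, which gives the first inequality. For white noise, the dephasing generator acting on $\ket\Psi\bra\Psi$ has trace norm at most $\gamma_\zeta(\|n_b\Psi\|^2+\|n_b^2\Psi\|)\le\gamma_\zeta(2+\sqrt{15})$. The second inequality follows because channels contract the trace norm.

With $\gamma_\zeta=\kappa^2\gamma$, the noise adds at most $3\kappa^2\gamma\tau$ to the infidelity. Dividing by the floor in Eq.~(\ref{eq:floor}) at the same $\Omega$ and $\tau$ gives, to first order in $\gamma$,
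\begin{equation}
\frac{\Delta\mathcal I}{\mathcal I_\text{MS}}\le\frac{24\kappa^2L^2}{\eta_b^2|\alpha|^4}
\end{equation}
for every MS pulse on the displaced mode. This ratio compares the noise-induced errors only; the noiseless error of the loops must be added.

The three-pulse gate is more sensitive to $\zeta$, because it transfers many phonons. Up to a multiple of $N$, the perturbation is $-\zeta Q_z/2$. In the frame that removes it, the phase $\psi$ is shifted by $Z(t)=\int_0^t\zeta\,\mathrm dt'$. This changes $Q(\psi)$ by at most $|Z|N$ in norm in each sector, so Duhamel's formula gives
\begin{equation}
\epsilon_\diamond\le\sqrt2\,p_0+5\pi\braket{N^2}^{1/2}\max_t|Z(t)|.
\end{equation}
An electrode swap $e^{-i\pi Q_x/2}$ reverses $Q_z$, and the laser phase can absorb its reversal of $Q_y$. In the ideal limit of frequent, equally spaced, instantaneous swaps, $\max|Z|\to0$ for any integrable $\zeta$. Equation~(\ref{eq:error}) is then recovered even for independently fluctuating modes.

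\section{Conclusion}

We have found the smallest worst-case infidelity of an entangling gate mediated by two modes with common frequency noise. It is half the vacuum population, and one pulse sequence attains it with no dependence on the noise. Ordinary MS pulses of finite energy instead have a broadband error floor that rises with the displacement of the gate mode. With phonon exchange, the same displacement reduces the error and permits a faster gate, and its phase needs no calibration.

These results are analytic and assume resolved sidebands. Heating, qubit decoherence, and off-resonant couplings lie outside the model, and they will weigh more heavily on a second-order gate. The approach is therefore best suited to closely spaced, slowly heating modes in which correlated frequency noise dominates. Finding short sequences that include the higher Lamb-Dicke orders remains open.

\begin{thebibliography}{99}
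\bibitem{sorensen} A. S\o rensen and K. M\o lmer, Phys. Rev. A \textbf{62}, 022311 (2000).
\bibitem{ruzic} B. P. Ruzic \emph{et al.}, Entangling-gate error from coherently displaced motional modes of trapped ions, arXiv:2109.04395.
\bibitem{blumel} R. Bl\"umel, N. Grzesiak, N. Pisenti, K. Wright, and Y. Nam, Power-optimal, stabilized entangling gate between trapped-ion qubits, arXiv:1905.09292.
\bibitem{jia} Z. Jia \emph{et al.}, Angle-robust two-qubit gates in a linear ion crystal, arXiv:2210.04814.
\bibitem{balanced} B. P. Ruzic \emph{et al.}, Frequency-robust M\o lmer-S\o rensen gates via balanced contributions of multiple motional modes, arXiv:2210.02372.
\bibitem{hughes} A. C. Hughes \emph{et al.}, Trapped-ion two-qubit gates with $>99.99\%$ fidelity without ground-state cooling, arXiv:2510.17286.
\bibitem{bowers} C. Bowers \emph{et al.}, Robust two-qubit geometric phase gates using amplitude and frequency ramping, arXiv:2511.14364.
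\bibitem{shapira} Y. Shapira, S. Cohen, N. Akerman, A. Stern, and R. Ozeri, Robust two-qubit trapped ions gates using spin-dependent squeezing, arXiv:2207.01660.
\bibitem{orozco} M. Orozco-Ruiz, W. Rehman, and F. Mintert, Generally noise-resilient quantum gates for trapped-ions, arXiv:2404.12961.
\bibitem{stefanescu} L. Stefanescu and F. Mintert, Robust nonperturbative trapped-ion quantum logic, arXiv:2607.13166.
\bibitem{sutherland} R. T. Sutherland, Q. Yu, K. M. Beck, and H. H\"affner, One- and two-qubit gate infidelities due to motional errors in trapped ions and electrons, arXiv:2111.01913.
\bibitem{grossman} O. Grossman \emph{et al.}, Trapped-ion multiqubit gates are compatible with scalable quantum error correction, arXiv:2605.28536.
\bibitem{gan} H. C. J. Gan, G. Maslennikov, K.-W. Tseng, C. Nguyen, and D. Matsukevich, Phys. Rev. Lett. \textbf{124}, 170502 (2020).
\bibitem{jeon} H. Jeon \emph{et al.}, Two-mode bosonic state tomography with single-shot joint-parity measurement of a trapped ion, arXiv:2506.12628.
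\bibitem{koh} E. J. W. Koh, R. Zhang, and D. Matsukevich, Exponential-SWAP gate between bosonic motional modes of trapped ions, arXiv:2610.23208.
\bibitem{vy} O. Vy, X. Wang, and K. Jacobs, New J. Phys. \textbf{15}, 053002 (2013).
\bibitem{proctor} T. J. Proctor, S. Dooley, and V. Kendon, Quantum computation mediated by ancillary qudits and spin coherent states, arXiv:1402.6674.
\bibitem{fong} P.-T. Fong and H.-K. Lau, Engineering non-Gaussian bosonic gates through quantum signal processing, arXiv:2508.20261.
\bibitem{low} G. H. Low and I. L. Chuang, Phys. Rev. Lett. \textbf{118}, 010501 (2017); arXiv:1606.02685.
\bibitem{hou} P.-Y. Hou \emph{et al.}, Coherent coupling and non-destructive measurement of trapped-ion mechanical oscillators, arXiv:2205.14841.
\bibitem{jurdjevic} V. Jurdjevic and H. J. Sussmann, J. Differ. Equ. \textbf{12}, 313 (1972).
\bibitem{jones} J. A. Jones, Phys. Rev. A \textbf{67}, 012317 (2003), based on S. Wimperis, J. Magn. Reson. A \textbf{109}, 221 (1994).
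\end{thebibliography}

\end{document}
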